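\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathsf{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title{Local asymptotic mixed normality and efficiency bounds\\ for noisy high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the efficiency bound for estimating a random volatility from high-frequency data observed with noise. We prove local asymptotic mixed normality for multivariate diffusions with smooth, elliptic, state-dependent coefficients. For such models this confirms a conjecture of Gloter and Jacod (2001) in all three of their noise regimes, as well as the non-synchronous version conjectured by Ogihara (2018). Non-Gaussian noise of fixed size is also covered, and then the bound depends on the Fisher information of the noise instead of its variance. We further derive a convolution theorem for volatility functionals, including the integrated covariance matrix and its inverse, in stochastic volatility models with leverage. The proofs use Malliavin calculus to show that the score is asymptotically a sum of de-biasing corrections for local precision matrices.
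\medskip

\noindent\textit{Keywords}: convolution theorem; de-biasing; leverage effect; Malliavin calculus; microstructure noise; non-synchronous observations.
\end{abstract}

\section{Introduction}

Volatility estimation under microstructure noise has been a central topic of high-frequency financial econometrics for twenty-five years. With $n$ observations and noise of fixed size, the best rate is $n^{-1/4}$. It is reached by multi-scale estimators \cite{Zhang}, realized kernels \cite{BHLS} and pre-averaging \cite{JLMPV}. The best asymptotic variance is a more delicate matter. Gloter and Jacod \cite{GJ1} proved local asymptotic normality for a Gaussian martingale observed with Gaussian noise. Rei\ss{} \cite{Reiss} obtained the semiparametric bound for integrated volatility, and Bibinger, Hautsch, Malec and Rei\ss{} \cite{BHMR} extended it to covariance matrices and non-synchronous data. Ogihara \cite{O18} treated the parametric non-synchronous model. All these lower bounds require Gaussian noise and deterministic volatility. Conditioning extends them to volatility that is independent of the driving Wiener process, but this still excludes local volatility and the leverage effect.

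The available estimators need no such restriction. Gloter and Jacod \cite{GJ2} constructed estimators for a diffusion with state-dependent volatility. Their conditional asymptotic variance is given by the Gaussian formula evaluated along the path, and the authors conjectured that they are optimal in this general case. Ogihara \cite{O18} made the corresponding conjecture for non-synchronous data. Likewise, the estimators of \cite{JM,AB} attain the Gaussian formula under stochastic volatility with leverage, but are known to be efficient only in idealized submodels. Without noise, such questions are answered by local asymptotic mixed normality (LAMN). This was proved in \cite{Dohnal,Gobet} for diffusions, in \cite{O15} for non-synchronous data, and in \cite{GG,FO} for integrated and hypoelliptic diffusions; see \cite{CDG} for a convolution theorem for volatility functionals. With noise, we know of no proof of either conjecture.

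We supply the missing lower bounds. Theorem \ref{thm:lamn} establishes LAMN for noisy diffusions in any fixed dimension, and Corollary \ref{cor:eff} gives an efficient estimator. Theorem \ref{thm:conv} is a convolution theorem for stochastic volatility models with leverage. It needs no regularity of the estimator.

Our argument has parallels with the work of Koike \cite{Koike} on the de-biased graphical Lasso of \cite{JvdG}. There, the correction $\hat\Theta\hat\Sigma\hat\Theta-\hat\Theta$ reduces the error of a pilot precision matrix to a linear term and a second-order remainder. The coefficients of the linear term are random and anticipate the data, and Malliavin calculus is used to handle them. We use Malliavin calculus to analyze a likelihood. On each short block the Gaussian score involves a correction of the same form to the precision matrix of the noisy data, and we show that the corrections add up to the score. The main difficulty is that the latent path enters the score through an intractable conditional expectation. We therefore construct an anticipating weight that divides a change of volatility between the Wiener process and the noise, in such a way that the unobservable terms cancel (Lemma \ref{lem:weight}).

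Several ingredients are borrowed. The representation of scores by Skorohod integrals is due to Gobet \cite{Gobet}. Revealing the latent state between blocks comes from \cite{GJ1,GG}, and local Gaussian likelihoods appear in \cite{GJ2,Reiss,O18}. The passage to a convolution theorem by shifting a random volatility follows \cite{CDG}.

Section \ref{sec:abs} defines the statistics and gives abstract results for a diffusion with latent components. Section \ref{sec:diff} applies them to parametric diffusions, and Section \ref{sec:sv} to stochastic volatility. Proofs are deferred to the Appendix.

\section*{Notation}

We write $x^k$ for the components of a vector, $\Id$ for an identity operator, and $\mathcal S_d$ for the symmetric $d\times d$ matrices. Euclidean and Hilbert norms are denoted by $|\cdot|$, operator and Hilbert--Schmidt norms by $\|\cdot\|_\op$ and $\|\cdot\|_\HS$, and $L^p$-norms by $\|\cdot\|_p$. The symbol $\zeta$ stands for a standard normal vector independent of everything else. As in \cite{Nualart}, $D$ is the Malliavin derivative, $D_gF=\langle DF,g\rangle$, $\delta$ is the Skorohod integral, and $\|\cdot\|_{k,p}$ is the norm of the Sobolev space $\mathbb D_{k,p}$.

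\section{Statistics and abstract results}\label{sec:abs}

Let $\Theta\subset\R^m$ be open, $d\ge1$, $q\ge0$ and $d'=d+q$. Consider a process $U=(X,V)$ in $\R^d\times\R^q$ with
\[
dU_t=\mu(\theta,t,U_t)\,dt+\sigma(\theta,t,U_t)\,dW_t,\qquad t\in[0,1],
\]
where $W$ is a $d'$-dimensional Wiener process and $U_0$ is a constant that does not depend on $\theta$. Put $\Sigma=\sigma\sigma^\top$, and let $c$ be its upper left $d\times d$ block. The component $V$ is latent. We observe
\[
Y_i=X^{k_i}_{t_i}+\sqrt{\rho_n}\,\epsilon_i
\]
for a finite deterministic list of pairs $(t_i,k_i)\in(0,1]\times\{1,\dots,d\}$, which depends on $n$. We impose the following conditions.

\begin{enumerate}
\item[{[A1]}] For some open $\mathcal O_X\subset\R^d$ and $\mathcal O=\mathcal O_X\times\R^q$, the functions $\mu,\sigma$ are $C^3$ on $\Theta\times[0,1]\times\mathcal O$, and $\sigma$ is invertible there. For every $\theta$, the solution a.s.\ remains in $\mathcal O$ on $[0,1]$.

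\item[{[A2]}] The $\epsilon_i$ are independent of each other and of $W$. The density $f_{k_i}$ of $\epsilon_i$ is known and positive, with mean zero and finite moments of all orders. The function $\psi_k=-f_k'/f_k$ has bounded continuous derivatives of orders one to three, and $\int\psi_k^2f_k=1$. The sequence $\rho_n>0$ is bounded. Either every $f_k$ is standard normal, or $\rho_n\equiv1$.

\item[{[A3]}] One of the following holds.
\begin{enumerate}
\item[(i)] Each component is observed once at each time $1/n,2/n,\dots,1$, and $n\rho_n\to\kappa\in[0,\infty)$. In this case we put $r_n=n^{-1/2}$.
\item[(ii)] We have $n\rho_n\to\infty$, and we put $r_n=(\rho_n/n)^{1/4}$. There are continuous positive functions $w^1,\dots,w^d$ such that, for every $k$ and $s>0$,
\[
\sup_{0\le t\le1-sr_n^2}\left|\frac{\#\{i:k_i=k,\ t<t_i\le t+sr_n^2\}}{nr_n^2}-s\,w^k_t\right|\to0 .
\]
\end{enumerate}
\end{enumerate}

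The normalization $\int\psi_k^2f_k=1$ is achieved by rescaling $X^k$. It implies $\int\psi_k'f_k=1$. Equidistant sampling with $n\rho_n\to\infty$ satisfies (ii) with $w^k\equiv1$. Random sampling times are covered by conditioning if they are independent of $(W,\epsilon)$, have a law free of $\theta$, and satisfy (ii) almost surely.

Fix $\theta_0\in\Theta$ and write $c_t=c(\theta_0,t,U_t)$, $\partial_ac_t=\partial_{\theta^a}c(\theta_0,t,U_t)$ and $w_t=\diag(w_t^1,\dots,w_t^d)$. Define a positive definite operator $\mathcal I_t$ on $\mathcal S_d$ and a random matrix $I$ by
\begin{equation}\label{eq:info}
\mathcal I_t(A)=\frac1{2\pi}\int_0^{\bar x}(c_t+\Lambda_t(x))^{-1}A\,(c_t+\Lambda_t(x))^{-1}dx,
\qquad
I^{ab}=\int_0^1\tr\big(\partial_ac_t\,\mathcal I_t(\partial_bc_t)\big)dt .
\end{equation}
Here $\bar x=\pi$ and $\Lambda_t(x)=4\kappa\sin^2(x/2)\Id$ in case (i), while $\bar x=\infty$ and $\Lambda_t(x)=x^2w_t^{-1}$ in case (ii).

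\subsection{De-biased local statistics}

Take integers $K=K_n\to\infty$ with $K\le\log n$, and set
\[
\ell=Kr_n^2,\qquad M=n\ell,\qquad N=\lfloor1/\ell\rfloor,\qquad T_j=j\ell,\qquad \varsigma=\sqrt{\rho_n/(\ell M)} .
\]
Block $j$ consists of the indices $\mathbb I_j=\{i:T_j<t_i<T_{j+1}\}$. For $i\in\mathbb I_j$, put $s_i=(t_i-T_j)/\ell$. In case (ii) we require
\begin{equation}\label{eq:disc}
K^2\max_{j<N}\max_k\sup_{0\le s\le1}\Big|M^{-1}\#\{i\in\mathbb I_j:k_i=k,\ s_i>s\}-(1-s)w^k_{T_j}\Big|\to0 .
\end{equation}
For fixed $K$ this follows from [A3] and monotonicity in $s$. Hence it holds whenever $K_n$ grows slowly enough.

Let $j<N$. Let the rows of $A_j$ be an orthonormal basis of the vectors in $\R^{\mathbb I_j}$ whose entries sum to zero over $\{i:k_i=k\}$ for every $k$. Given $\vartheta\in\Theta$ and a pilot value $z\in\mathcal O$ for $U_{T_j}$, define
\begin{align*}
\tilde y_j(z)&=\Big(\varsigma\,\psi_{k_i}\big((Y_i-z^{k_i})/\sqrt{\rho_n}\big)\Big)_{i\in\mathbb I_j},\qquad R_j(z)=A_j\tilde y_j(z),\\
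\bar C_j(\vartheta,z)&=A_j\Big(M^{-1}c^{k_ik_{i'}}(\vartheta,T_j,z)\,(s_i\wedge s_{i'})\Big)_{i,i'\in\mathbb I_j}A_j^\top+\varsigma^2\Id .
\end{align*}
The vector $\tilde y_j(z)$ is a Newton step from $z$ for the location of each observation. For Gaussian noise, $R_j$ is just a vector of contrasts of the data, and $\bar C_j$ is its covariance matrix when the volatility is frozen. The de-biasing correction for the precision matrix $\bar C_j^{-1}$ is
\[
\Gamma_j=\bar C_j^{-1}R_jR_j^\top\bar C_j^{-1}-\bar C_j^{-1}.
\]
We set
\[
Q_j^a(\vartheta,z)=\tfrac12\tr(\partial_a\bar C_j\,\Gamma_j),\qquad
\iota_j^{ab}(\vartheta,z)=\tfrac12\tr(\bar C_j^{-1}\partial_a\bar C_j\,\bar C_j^{-1}\partial_b\bar C_j),
\]
with both equal to zero if $z\notin\mathcal O$. Finally,
\[
\Delta_n(\vartheta)=r_n\sum_{j<N}Q_j(\vartheta,z_j),\qquad I_n(\vartheta)=r_n^2\sum_{j<N}\iota_j(\vartheta,z_j).
\]
We use two kinds of pilots. The \emph{oracle} pilots are $z_j=U_{T_j}$. If $q=0$, the \emph{feasible} pilots are $z_0=U_0$ and, for $j\ge1$, the averages $z_j^k$ of $\{Y_i:i\in\mathbb I_{j-1},\,k_i=k\}$.

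\begin{proposition}\label{prop:amn}
Assume {\rm[A1]--[A3]}, and use either kind of pilots. Under $\theta_0$, the pair $(\Delta_n(\theta_0),U)$ converges in law to $(I^{1/2}\zeta,U)$. Moreover, for every bounded sequence $h_n\in\R^m$,
\[
I_n(\theta_0+r_nh_n)\to^pI,\qquad \Delta_n(\theta_0+r_nh_n)-\Delta_n(\theta_0)+Ih_n\to^p0 .
\]
\end{proposition}

\subsection{Expansion of the likelihood}

We call $\mathcal D_n=((Y_i)_i,(U_{T_j})_{j\le N})$ the augmented data. The next result says that, locally around $\theta_0$, all their information is contained in $\Delta_n(\theta_0)$ and $I_n(\theta_0)$.

\begin{proposition}\label{prop:lik}
Assume {\rm[A1]--[A3]}, and use either kind of pilots. Let $P_{n,\theta}$ be the law of any statistic of $\mathcal D_n$ that determines $\Delta_n(\theta_0)$ and $I_n(\theta_0)$. For every bounded sequence $h_n$, under $\theta_0$,
\begin{equation}\label{eq:lamn}
\log\frac{dP_{n,\theta_0+r_nh_n}}{dP_{n,\theta_0}}=h_n^\top\Delta_n(\theta_0)-\frac12h_n^\top I_n(\theta_0)h_n+o_p(1).
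\end{equation}
\end{proposition}

\section{Application to diffusions observed with noise}\label{sec:diff}

In this section $q=0$, and we use the feasible pilots.

\begin{theorem}\label{thm:lamn}
Assume {\rm[A1]--[A3]}, and let $P_{n,\theta}$ be the law of $(Y_i)_i$. Then \eqref{eq:lamn} holds, and $(\Delta_n(\theta_0),I_n(\theta_0))$ converges in law to $(I^{1/2}\zeta,I)$ under $\theta_0$. Thus, if $I$ is a.s.\ invertible, the model is LAMN at $\theta_0$ with rate $r_n$ and information \eqref{eq:info}.
\end{theorem}

\begin{corollary}\label{cor:eff}
Assume {\rm[A1]--[A3]} and that $I$ is a.s.\ invertible. Let $l\ge0$ be a bounded continuous function with convex symmetric sublevel sets.
\begin{enumerate}
\item[(a)] Every sequence of estimators $\hat\theta_n$ satisfies
\[
\lim_{b\to\infty}\liminf_{n\to\infty}\sup_{|h|\le b}\E_{\theta_0+r_nh}\big[l\big(r_n^{-1}(\hat\theta_n-\theta_0)-h\big)\big]\ge\E\big[l(I^{-1/2}\zeta)\big].
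\]
\item[(b)] Let $\tilde\theta_n$ be an estimator with values in $r_n\mathbb Z^m$ such that $\tilde\theta_n-\theta_0=O_p(r_n)$ under $\theta_0$. Then
$\hat\theta_n=\tilde\theta_n+r_nI_n(\tilde\theta_n)^{-1}\Delta_n(\tilde\theta_n)$
attains equality in {\rm(a)}.
\end{enumerate}
\end{corollary}

\begin{rmk}[Comparison to Gloter and Jacod \cite{GJ1,GJ2}]
Take $d=m=1$, equidistant sampling and Gaussian noise, and write $\dot c_t=\partial_1c_t$. Evaluating \eqref{eq:info} gives
\[
I=\int_0^1\frac{\dot c_t^2(c_t+2\kappa)}{2c_t^{3/2}(c_t+4\kappa)^{3/2}}dt\quad\text{if }n\rho_n\to\kappa<\infty,
\qquad
I=\int_0^1\frac{\dot c_t^2}{8c_t^{3/2}}dt\quad\text{if }n\rho_n\to\infty .
\]
The estimators of \cite{GJ2} have the limit law $I^{-1/2}\zeta$ with this $I$, in each of the regimes $\kappa=0$, $0<\kappa<\infty$ and $n\rho_n\to\infty$. By Theorem \ref{thm:lamn}, this is the optimal limit law. Their conjecture therefore holds for the models that satisfy [A1]. Case (ii) gives the lower bound conjectured in \cite{O18} for non-synchronous data, under [A1]--[A3].
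\end{rmk}

\begin{rmk}[Non-Gaussian noise]
Let $d=m=1$ and $\rho_n\equiv1$. Before normalization, let the noise have variance $v$ and Fisher information $J$. Then $I=\frac18\sqrt J\int_0^1w_t^{1/2}\dot c_t^2c_t^{-3/2}dt$. For Gaussian noise of the same variance, $\sqrt J$ is replaced by $v^{-1/2}$. Since $Jv>1$ unless the noise is Gaussian, the estimator in Corollary \ref{cor:eff}(b) improves on the Gaussian variance formula by the factor $\sqrt{Jv}$.
\end{rmk}

\section{Application to stochastic volatility with leverage}\label{sec:sv}

Now there is no parameter, and $V$ drives the volatility $c_t=c(t,X_t,V_t)$. We assume that the volatility can move in every direction.

\begin{enumerate}
\item[{[B1]}] The derivative $\partial_vc(t,x,v):\R^q\to\mathcal S_d$ is surjective on $[0,1]\times\mathcal O$.
\end{enumerate}

The processes $X$ and $V$ may be correlated in any way compatible with [A1]. For example, the Heston model is covered, with $V$ the log-variance, if the Feller condition holds and the correlation lies in $(-1,1)$.

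The target is
\[
F=\varphi\Big(\int_0^1g(c_t)\,dt\Big)\in\R^{m'}.
\]
Here $g$ is a vector-valued $C^2$ function on the positive definite matrices, and $\varphi$ is $C^2$ on an open convex set containing the range of $g$. Examples are the integrated covariance matrix, the quarticity, and the precision matrix $(\int_0^1c_tdt)^{-1}$ studied in \cite{Koike}. Let $\mathsf F_t^b\in\mathcal S_d$ be the gradient of $F^b$, so that perturbing $c_t$ in the direction $A_t$ changes $F^b$ at the rate $\int_0^1\tr(\mathsf F_t^bA_t)dt$. Put
\[
\mathcal V^{bb'}=\int_0^1\tr\big(\mathsf F_t^b\,\mathcal I_t^{-1}(\mathsf F_t^{b'})\big)dt .
\]

\begin{theorem}\label{thm:conv}
Assume {\rm[A1]--[A3]} and {\rm[B1]}. Let $\hat F_n$ be measurable functions of $(Y_i)_i$ such that $(r_n^{-1}(\hat F_n-F),U)$ converges in law to some pair $(Z,U)$. Then, almost surely, the conditional law of $Z$ given $U$ is the convolution of $N(0,\mathcal V)$ with a probability measure. In case {\rm(ii)} of {\rm[A3]},
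\begin{equation}\label{eq:V}
\mathcal V^{bb'}=8\int_0^1\tr\big(\mathsf F_t^b\,c_t\,\mathsf F_t^{b'}c_t^\sharp\big)dt,
\qquad c_t^\sharp=w_t^{-1/2}\big(w_t^{1/2}c_tw_t^{1/2}\big)^{1/2}w_t^{-1/2}.
\end{equation}
\end{theorem}

\begin{rmk}[Comparison to \cite{Reiss,BHMR,CDG}]
Take $d=1$, equidistant sampling and Gaussian noise of variance $\rho$. In the normalization $n^{1/4}$, the bound for $F=\int_0^1c_tdt$ is $8\sqrt\rho\int_0^1c_t^{3/2}dt$. This is the bound of \cite{Reiss}, and \eqref{eq:V} gives that of \cite{BHMR} in the multivariate case. Both were proved for deterministic volatility. The estimators of \cite{JM,AB} have these conditional variances under leverage, so they are efficient in the present models when the noise is Gaussian. The convolution theorem of \cite{CDG} concerns noise-free data and a latent factor independent of the Wiener process that drives $X$.
\end{rmk}

\section{Conclusion}

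We have shown that the efficiency bounds known for deterministic volatility remain valid, path by path, when the volatility depends on the price or is correlated with it. For non-Gaussian noise, the inverse Fisher information of the noise takes the place of its variance.

Our results assume Markovian $C^3$ elliptic coefficients, exogenous sampling times and a fixed dimension. They do not cover jumps or rough volatility. For non-Gaussian noise, we have proved attainability only in the parametric model, with a known noise density and a pilot estimator of the optimal rate. Attaining the bound of Theorem \ref{thm:conv} with an unknown noise density is left open.

\appendix
\section*{Appendix: Proofs}

\section{A matrix inequality}

For a positive definite matrix $C$, a symmetric matrix $\dot C$ and a vector $S$, put
\[
\mathfrak q(C,\dot C;S)=\tfrac12\big\{S^\top C^{-1}\dot CC^{-1}S-\tr(C^{-1}\dot C)\big\},\qquad
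\mathfrak i(C,\dot C)=\tfrac12\tr\big((C^{-1}\dot C)^2\big).
\]
These are the score and the information of a centered Gaussian model. The next lemma shows that discarding a bounded number of linear statistics changes them by a bounded amount, in any dimension.

\begin{lemma}\label{lem:rank}
Suppose $-bC\preceq\dot C\preceq bC$. Let $S$ be centered with covariance $C$, and suppose $\E(e^\top S)^4\le b(e^\top Ce)^2$ for all $e$. Let $A$ have full row rank and a kernel of dimension $\nu$. Then
\[
\big\|\mathfrak q(C,\dot C;S)-\mathfrak q(ACA^\top,A\dot CA^\top;AS)\big\|_2+\big|\mathfrak i(C,\dot C)-\mathfrak i(ACA^\top,A\dot CA^\top)\big|
\]
is bounded by a constant depending only on $b$ and $\nu$.
\end{lemma}

\begin{proof}
Put $Z=C^{-1/2}S$, $T=C^{-1/2}\dot CC^{-1/2}$ and $\Pi=C^{1/2}A^\top(ACA^\top)^{-1}AC^{1/2}$. The matrix $\Pi$ is an orthogonal projection with a kernel of dimension $\nu$. Hence $T'=T-\Pi T\Pi$ has rank at most $2\nu$ and norm at most $2b$. The two differences equal $\frac12(Z^\top T'Z-\tr T')$ and $\frac12\|T'\|_\HS^2$. Diagonalizing $T'$ gives the claim.
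\end{proof}

\section{Proofs for Section \ref{sec:abs}}

\subsection{Localization and the frozen model}

Both propositions concern only the law of $(U,Y)$, so we may take $\sigma=\Sigma^{1/2}$. Given a compact set $\mathcal K\subset\mathcal O$, let $\chi$ be a smooth cutoff that equals one near $\mathcal K$ and has compact support in $\mathcal O$. Replace $\mu$ by $\chi\mu$ and $\Sigma$ by $\chi\Sigma+(1-\chi)\Id$, shrink $\Theta$ to a small ball around $\theta_0$, and extend the coefficients to $t\in[0,2]$.

The modified solution is continuous in probability in $\theta$, and it agrees with the original one until it leaves $\mathcal K$. By \eqref{eq:pilot} below, the pilots are uniformly close to the path. So, for large $\mathcal K$ and $\theta\to\theta_0$, the data and the statistics of the two models agree with probability arbitrarily close to one. It is therefore enough to prove Proposition \ref{prop:amn} and the estimate \eqref{eq:tv} for the modified model. From now on $\mu$ and $\sigma$ are bounded with bounded derivatives up to order three, and $\sigma^{-1}$ is bounded.

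The true parameter $\theta$ and the argument $\vartheta$ range over $\theta_0+O(r_n)$. We write $F=\tO(x_n)$ if, for every $p<\infty$, the norm $\|F\|_p$ is bounded by $x_n$ times a constant and a power of $\log n$. All bounds are uniform in $\theta$, $\vartheta$ and $j$. Note that $r_n\le\sqrt\ell=\tO(n^{-1/4})$ and $Nr_n^2\le1/K$.

Let $\mathcal G_j$ be generated by $W$ up to time $T_j$ and by the $\epsilon_i$ with $t_i\le T_j$. Write $\E_j$ for the conditional expectation given $\mathcal G_j$. Each component has of order $M$ observations in each block $j<N$, and $\rho_n/M=\varsigma^2\ell$. Also, $\varsigma=\sqrt{n\rho_n}/K$ in case (i) and $\varsigma=1/K$ in case (ii). Since the noise is centered, both kinds of pilots satisfy
\begin{equation}\label{eq:pilot}
U_{T_j}-z_j=\tO(\sqrt\ell),\qquad \E_{j-1}[U_{T_j}-z_j]=O(\ell)\quad(j\ge1).
\end{equation}

Fix $j\le N$ and condition on $\mathcal G_j$. Write $u=U_{T_j}$ and
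\[
B_s=\ell^{-1/2}(W_{T_j+\ell s}-W_{T_j}),\qquad \xi_s=\ell^{-1/2}(U_{T_j+\ell s}-u),\qquad s\in[0,1].
\]
Then $d\xi_s=\sqrt\ell\,\mu_sds+\sigma_sdB_s$, where $\mu_s$ and $\sigma_s$ are the coefficients evaluated at $(\theta,T_j+\ell s,u+\sqrt\ell\,\xi_s)$. A dot denotes the derivative in $\theta$ in a fixed direction, with $u$ and $B$ held fixed. In particular, $\sigma_0$ and $\dot\sigma_0$ are constant matrices.

We use Malliavin calculus with respect to $B$, on $\mathbb H=L^2([0,1];\R^{d'})$. Let $\mathcal J_s$ be the derivative of the flow of $\xi$. The standard estimates for stochastic differential equations \cite[Sections 2.2 and 2.3]{Nualart} give the following, uniformly in $u$ and $s$ and for every $p$. The variable $\xi_s$ is bounded in $\mathbb D_{2,p}$; the variables $\dot\xi_s$, $\mathcal J_s$, $\mathcal J_s^{-1}$ and $\sigma_s^{-1}$ are bounded in $\mathbb D_{1,p}$; and $D_t\xi_s=\mathcal J_s\mathcal J_t^{-1}\sigma_t$ for $t\le s$. By the chain rule, $\sigma_s-\sigma_0$ is $O(\sqrt\ell)$ in $\mathbb D_{2,p}$ and $\dot\sigma_s-\dot\sigma_0$ is $O(\sqrt\ell)$ in $\mathbb D_{1,p}$. With $\bar\xi_s=\xi_s-\sigma_0B_s$, it follows that
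\begin{equation}\label{eq:sde}
\sup_s\big(\|\bar\xi_s\|_{2,p}+\|\dot\xi_s-\dot\sigma_0B_s\|_{1,p}\big)=O(\sqrt\ell).
\end{equation}

Define $H:\mathbb H\to\R^{d'}\times\R^{\mathbb I_j}$ by
\[
Hg=\Big(\int_0^1g_s\,ds,\ \Big(M^{-1/2}\int_0^{s_i}g_s^{k_i}ds\Big)_{i\in\mathbb I_j}\Big).
\]
Put $L=H\sigma_0$ and $\dot L=H\dot\sigma_0$. We write $L(B)$ and $\dot L(B)$ for the corresponding Wiener integrals, obtained by substituting $dB_s$ for $g_sds$. Let $\eta=(0,(\psi_{k_i}(\epsilon_i))_{i\in\mathbb I_j})$. Its covariance matrix $P$ is the projection onto the second factor. The \emph{frozen model} is
\[
S=L(B)+\varsigma\eta,\qquad C=LL^*+\varsigma^2P,\qquad \dot C=\dot LL^*+L\dot L^* .
\]
We claim that, for a constant $b$,
\begin{equation}\label{eq:C}
\|H\|_\HS=O(1),\qquad\|C^{-1}\|_\op=O(K^2),\qquad-bC\preceq\dot C\preceq bC .
\end{equation}
The first bound holds because $\#\mathbb I_j=O(M)$, and the third follows from ellipticity. For the second, let $e=(e_0,e_1)$. By ellipticity, $e^\top Ce$ is bounded below by a multiple of $|H^*e|^2+\varsigma^2|e_1|^2$. In case (ii), use $|e_0|\le|H^*e|+O(|e_1|)$ and $\varsigma=1/K$. In case (i), $H^*e$ is a step function on $K$ equal intervals. Its last value is $e_0$, and the entries of $e_1$ are $\pm\sqrt K$ times its jumps. Hence $|e|^2\le5K^2|H^*e|^2$.

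For $j<N$, put $A=(0,A_j)$. Then $ACA^\top=\bar C_j(\theta,u)$, and the kernel of $A$ has dimension $d'+d$. Since $AA^\top=\Id$, the argument above gives $\|\bar C_j(\vartheta,z)^{-1}\|_\op=O(K^2)$ for all $(\vartheta,z)$. Let $Q_j^\circ$ be the vector with components $\mathfrak q(ACA^\top,A\dot CA^\top;AS)$, one for each coordinate direction of $\theta$. Then $\E_jQ_j^\circ=0$. Put
\[
\mathbb M_n=r_n\sum_{j<N}Q_j^\circ .
\]

\subsection{Proof of Proposition \ref{prop:amn}}

\begin{lemma}\label{lem:lin}
Let $z$ be $\mathcal G_j$-measurable with $z-u=\tO(\sqrt\ell)$, and put $S(z)=(\xi_1,\tilde y_j(z))$. Then
\[
S(z)=S+\big(0,((\ell M)^{-1/2}(u-z)^{k_i})_i\big)+e,
\]
where the remainder $e$ has the following property. For every $\mathcal G_j\vee\sigma(B)$-measurable operator $T$ with $\|T\|_\HS=\tO(1)$, we have $Te=\tO(n^{-1/4})$ and $TS=\tO(1)$.
\end{lemma}

\begin{proof}
For Gaussian noise, $e=(\bar\xi_1,(M^{-1/2}\bar\xi^{k_i}_{s_i})_i)$, and $|e|=\tO(\sqrt\ell)$ by \eqref{eq:sde}. Otherwise $\rho_n=1$ and $M\ge\sqrt n$. Put $x_i=\ell^{-1/2}(X_{t_i}^{k_i}-z^{k_i})=\tO(1)$. Taylor's formula gives two further terms in the $i$-th entry of $e$, namely
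\[
M^{-1/2}\big(\psi_{k_i}'(\epsilon_i)-1\big)x_i\qquad\text{and}\qquad O\big(M^{-1/2}\sqrt\ell\,x_i^2\big).
\]
The second terms form a vector of norm $\tO(\sqrt\ell)$. The first terms are independent and centered given $\mathcal G_j$ and $B$. By Burkholder's inequality in Hilbert space, their image under $T$ is $\tO(M^{-1/2})$. The same inequality gives $T\eta=\tO(1)$. Finally, $|L(B)|=\tO(1)$ by \eqref{eq:C}.
\end{proof}

\begin{lemma}\label{lem:bias}
For $j<N$ and $z$ as in Lemma \ref{lem:lin},
\begin{align}
Q_j(\vartheta,z)&=Q_j^\circ+\tO(n^{-1/4}),\label{eq:Qa}\\
\E_jQ_j(\vartheta,z)&=\iota_j(\theta,u)(\theta-\vartheta)+\Upsilon_j(u)(u-z)+\tO(\ell).\label{eq:Qb}
\end{align}
Here $\Upsilon_j$ is a deterministic matrix-valued function whose supremum and Lipschitz constant are $\tO(1)$.
\end{lemma}

\begin{proof}
Put $\bar H=AH$. Then $\partial_a\bar C_j=\bar H\,\partial_a\Sigma\,\bar H^*$, so that
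\[
2Q_j^a=\big\langle\bar H^*\bar C_j^{-1}R_j,\ \partial_a\Sigma\,\bar H^*\bar C_j^{-1}R_j\big\rangle-\tr(\bar C_j^{-1}\partial_a\bar C_j).
\]
By \eqref{eq:C}, the operator $\bar H^*\bar C_j^{-1}$ is bounded and Lipschitz in $(\vartheta,z)$ for the Hilbert--Schmidt norm, with constants $\tO(1)$. The same is true of $\bar C_j^{-1}\partial_a\bar C_j$ and $\bar C_j^{-1}\partial_a\bar C_j\bar C_j^{-1}$ for the trace norm. The matrix $A$ annihilates the middle term in Lemma \ref{lem:lin}, so $R_j(z)=AS+Ae$. This proves \eqref{eq:Qa}.

For \eqref{eq:Qb}, let $\epsilon$ have density $f_k$ and define
\[
\alpha_k(x)=\sqrt{\rho_n}\,\E\psi_k(\epsilon+x/\sqrt{\rho_n}),\qquad
\omega_k(x)=\operatorname{Var}\psi_k(\epsilon+x/\sqrt{\rho_n}).
\]
By [A2], these functions do not depend on $n$. The functions $\alpha_k'$ and $\omega_k$ are bounded with two bounded derivatives, and $\alpha_k'(0)=\omega_k(0)=1$. The $i$-th entry of $\tilde y_j(z)$ is
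\[
(\ell M)^{-1/2}\alpha_{k_i}(X_{t_i}^{k_i}-z^{k_i})+\varsigma\tilde\eta_i .
\]
Given $\mathcal G_j$ and $B$, the $\tilde\eta_i$ are independent and centered, with variances $\omega_{k_i}(X^{k_i}_{t_i}-z^{k_i})$.

The process $\mathcal X_s=\ell^{-1/2}(\alpha_k(X^k_{T_j+\ell s}-z^k))_{k\le d}$ satisfies $d\mathcal X_s=\sqrt\ell\,\bar\mu_sds+\bar\sigma_sdB_s$ with bounded coefficients. By It\^o's formula,
\[
\E_j|\bar\mu_s-\bar\mu_0|^2=O(\ell),\qquad
\E_j[\bar\sigma_s\bar\sigma_s^\top]=\bar\sigma_0\bar\sigma_0^\top+O(\ell),\qquad
\E_j\tilde\eta_i^2=\omega_{k_i}(u^{k_i}-z^{k_i})+O(\ell).
\]
For a unit vector $y$, we can write
\[
y^\top R_j=\int_0^1g_s^\top d\mathcal X_s+\varsigma\sum_i(A_j^\top y)^i\tilde\eta_i
\]
with a deterministic $g$ of norm $O(1)$. In the second moment of this variable, the squared drift is $O(\ell)$. The product of the drift and the martingale is also $O(\ell)$ in mean, because $\bar\mu_0$ contributes nothing to it. Therefore $\|\E_j[R_jR_j^\top]-G(u,z)\|_\op=O(\ell)$, where
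\[
G(u,z)=A_j\Big\{\Big(M^{-1}\alpha'_{k_i}\alpha'_{k_{i'}}c^{k_ik_{i'}}(\theta,T_j,u)(s_i\wedge s_{i'})\Big)_{i,i'}+\varsigma^2\diag(\omega_{k_i})\Big\}A_j^\top
\]
and $\alpha_k'$, $\omega_k$ are evaluated at $u^k-z^k$.

We have $G(z,z)=\bar C_j(\theta,z)$, and the first two derivatives of $G$ are bounded in operator norm. Thus, with an error $\tO(\ell)$ in operator norm,
\[
\E_j[R_jR_j^\top]-\bar C_j(\vartheta,z)=\sum_b(\theta-\vartheta)^b\,\partial_b\bar C_j(\theta,u)+G_1(u,u)[u-z],
\]
where $G_1$ is the derivative of $G$ in its first argument. The right side is $\tO(\sqrt\ell)$. Multiply by $\frac12\bar C_j^{-1}\partial_a\bar C_j\bar C_j^{-1}$ and take the trace. Moving the argument of this factor from $(\vartheta,z)$ to $(\theta,u)$ costs $\tO(\ell)$, and we obtain \eqref{eq:Qb}.
\end{proof}

\begin{lemma}\label{lem:info}
Uniformly in $u$ and $j<N$,
\[
K^{-1}\iota_j^{ab}(\theta,u)=\tr\big(\partial_ac\,\mathcal I(\partial_bc)\big)+o(1),\qquad
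\E_j[Q_j^\circ Q_j^{\circ\top}]=\iota_j(\theta,u)+o(1).
\]
Here $\mathcal I$ is the operator in \eqref{eq:info}, formed with $c=c(\theta,T_j,u)$ and $w=w_{T_j}$.
\end{lemma}

\begin{proof}
By polarization, it suffices to consider one direction. By Lemma \ref{lem:rank}, we may replace $\iota_j$ by $\mathfrak i(C,\dot C)$, or by the information of the second factor of $S$, with an error $O(1)$.

In case (i), subtract from each entry of the second factor $K^{-1/2}s_i$ times the corresponding entry of the first. This invertible map does not depend on $\theta$, and it makes the two factors uncorrelated. The first factor has information $O(1)$. The second now has covariance
\[
K^{-1}(s\wedge s'-ss')_{s,s'}\otimes c+\varsigma^2\Id,\qquad s,s'\in\{1/K,\dots,(K-1)/K\}.
\]
The inverse of the matrix $(s\wedge s'-ss')$ is $K$ times the second difference matrix. Its eigenvalues are $4K\sin^2(\pi l/2K)$ for $1\le l<K$. The information is therefore
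\[
\frac12\sum_{l=1}^{K-1}\tr\Big[\big\{(c+4n\rho_n\sin^2(\pi l/2K)\Id)^{-1}\dot c\big\}^2\Big].
\]
Divided by $K$, this is a Riemann sum for the asserted integral.

In case (ii), let $H_1$ be the second factor of $H$, viewed as an operator on $L^2([0,1];\R^d)$. Put $\mathcal T=K^2H_1^*H_1$. The second factor of $S$ has covariance $H_1cH_1^*+K^{-2}\Id$, so its information is
\[
\tfrac12\big\|\Phi(\mathcal T)^{1/2}\dot c\,\Phi(\mathcal T)^{1/2}\big\|_\HS^2=\tfrac12\tr\big[(\dot c\,\Phi(\mathcal T))^2\big],
\]
where
\[
\Phi(\mathcal T)=\mathcal T(\Id+c\mathcal T)^{-1}=c^{-1/2}\big\{\Id-(\Id+c^{1/2}\mathcal Tc^{1/2})^{-1}\big\}c^{-1/2}.
\]
By the resolvent identity, $\Phi$ is Lipschitz on positive operators for the Hilbert--Schmidt norm. By \eqref{eq:disc}, $\|\mathcal T-\mathcal T_0\|_\HS\to0$, where $\mathcal T_0$ has kernel $K^2(1-s\vee s')w$. The kernel $1-s\vee s'$ has eigenvalues $\{\pi(l-\frac12)\}^{-2}$, $l\ge1$. Thus $\Phi(\mathcal T_0)$ is block diagonal with blocks $(c+x_l^2w^{-1})^{-1}$, where $x_l=\pi(l-\frac12)/K$. In particular $\|\Phi(\mathcal T_0)\|_\HS^2=O(K)$. Replacing $\mathcal T$ by $\mathcal T_0$ thus changes the information by $o(K)$, and we again obtain a Riemann sum.

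The second assertion is exact for Gaussian noise. Otherwise, the variance of the quadratic form has an additional fourth-cumulant term of order $\varsigma^4\sum_i|g_i|^4$. Here, with $e_i$ the $i$-th unit vector and $\Sigma_0=\sigma_0\sigma_0^\top$,
\[
g_i=\bar H^*\bar C_j^{-1}Ae_i=(\bar H^*\bar H\Sigma_0+\varsigma^2\Id)^{-1}H^*A^\top Ae_i .
\]
The absolute entries of $A^\top Ae_i$ sum to at most $2$, so $|g_i|=O(\varsigma^{-2}M^{-1/2})$. The additional term is therefore $O(K^4/M)=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amn}]
By \eqref{eq:Qa} and the orthogonality of martingale differences,
\[
\Delta_n(\vartheta)=\mathbb M_n+r_n\sum_{j<N}\E_jQ_j(\vartheta,z_j)+o_{L^2}(1).
\]
Insert \eqref{eq:Qb}. Its remainders add up to $r_nN\tO(\ell)=\tO(r_n)$. Replacing $\Upsilon_j(U_{T_j})$ by $\Upsilon_j(U_{T_{j-1}})$ gives an error of the same order. After this replacement, \eqref{eq:pilot} shows that the terms involving $\Upsilon_j$ are martingale differences of size $\tO(\sqrt\ell)$, up to means of size $\tO(\ell)$. Their contribution is again $\tO(r_n)$. Since $\iota_j$ is Lipschitz with constant $\tO(1)$, we conclude that, under $\theta$,
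\begin{equation}\label{eq:exp}
\Delta_n(\vartheta)=\mathbb M_n+r_n^{-1}I_n(\vartheta)(\theta-\vartheta)+o_{L^2}(1),\qquad
I_n(\vartheta)=\sum_{j<N}\frac\ell K\,\iota_j(\theta,U_{T_j})+o_{L^2}(1).
\end{equation}

Now take $\theta=\theta_0$. By Lemma \ref{lem:info}, $I_n(\vartheta)\to^pI$. It remains to prove the mixed normality of $\mathbb M_n$. Fix $\lambda\in\R^m$ and a bounded deterministic function $g$, and put
\[
\chi_j=r_n\lambda^\top Q_j^\circ+\int_{T_j}^{T_{j+1}}g^\top dW .
\]
The two summands are conditionally centered. They are conditionally uncorrelated, because $Q_j^\circ$ is a constant plus a quadratic form in the independent centered variables $B$ and $\eta$. By Lemma \ref{lem:info}, $\sum_j\E_j\chi_j^2$ is bounded and tends in probability to $\lambda^\top I\lambda+\int|g|^2$. Also, $\sum_j\E_j|\chi_j|^3\to0$ uniformly.

Hence $\prod_j\E_je^{\mathrm i\chi_j}$ is bounded away from zero and tends in probability to $\exp(-\frac12\lambda^\top I\lambda-\frac12\int|g|^2)$. The product $\prod_j(e^{\mathrm i\chi_j}/\E_je^{\mathrm i\chi_j})$ has mean one, so
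\[
\E\Big[\big(e^{\mathrm i\lambda^\top\mathbb M_n+\lambda^\top I\lambda/2}-1\big)\,e^{\mathrm i\int g^\top dW+\frac12\int|g|^2}\Big]\to0 .
\]
The variables $e^{\mathrm i\int g^\top dW}$ span a dense subspace of $L^1(\sigma(W))$, and $I$ is bounded. Therefore $\E[e^{\mathrm i\lambda^\top\mathbb M_n}G]\to\E[e^{-\lambda^\top I\lambda/2}G]$ for every bounded $\sigma(W)$-measurable $G$. Together with \eqref{eq:exp}, this proves the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lik}}

We first work on one block $j\le N$, with the starting point $u$ fixed. The \emph{block data} are $\xi_1$ and $(Y_i)_{i\in\mathbb I_j}$. Let $\phi$ be a bounded $C^1$ function of them with bounded derivatives. Integrating out the noise gives $\E[\phi\mid B]=\Psi(\xi)$. Here $\Psi$ does not depend on $\theta$, and it is a $C^1$ function of finitely many values of the path, with bounded derivatives.

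Two identities will be used. The first is the duality formula. The second follows by differentiating the noise density, and it holds for an integrable process $\beta$ that depends only on $B$ and satisfies $\beta_1=0$:
\begin{equation}\label{eq:ibp}
\E[\nabla\Psi(\xi)\cdot D_g\xi]=\E[\phi\,\delta(g)],\qquad
\E[\nabla\Psi(\xi)\cdot\beta]=\E\Big[\phi\,\varsigma^{-1}M^{-1/2}\sum_{i\in\mathbb I_j}\eta^i\beta^{k_i}_{s_i}\Big].
\end{equation}

\begin{lemma}\label{lem:conv}
Let $\mathbb V$ be a separable Hilbert space. Let $\beta$ be an $\R^{d'}\otimes\mathbb V$-valued process that depends only on $B$, with $\beta_0=0$ and $\sup_s\|\beta_s\|_{1,p}=\tO(\sqrt\ell)$ for all $p$. Then there is a $\mathbb V$-valued variable $\mathcal E[\beta]=\tO(\sqrt\ell)$, not depending on $\phi$, such that
\[
\E[\nabla\Psi(\xi)\cdot\beta]=\E\big[\phi\,\mathcal E[\beta]\big].
\]
\end{lemma}

\begin{proof}
Let $\nu=K$ in case (i) and $\nu=1$ in case (ii). Following the construction in the Bismut--Elworthy--Li formula \cite{EL}, put
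\[
g_s=\nu\,\sigma_s^{-1}\mathcal J_s\big(\mathcal J_{l/\nu}^{-1}\beta_{l/\nu}-\mathcal J_{(l-1)/\nu}^{-1}\beta_{(l-1)/\nu}\big),\qquad \frac{l-1}\nu<s\le\frac l\nu .
\]
Then $\mathcal J_s^{-1}D_g\xi_s$ is the linear interpolation of $\mathcal J_s^{-1}\beta_s$ on the grid $\{l/\nu\}$. So $\beta'=\beta-D_g\xi$ is $\tO(\sqrt\ell)$ and vanishes on that grid, which contains $1$. By \eqref{eq:ibp}, we can take
\[
\mathcal E[\beta]=\delta(g)+\varsigma^{-1}M^{-1/2}\sum_i\eta^i\beta'^{\,k_i}_{s_i}.
\]
Meyer's inequality $\|\delta(g)\|_p\le c_p\|g\|_{1,p}$ holds for Hilbert-valued integrands \cite[Section 1.5]{Nualart}, and it gives $\delta(g)=\tO(\sqrt\ell)$. In case (i) the sum is zero. In case (ii) we have $\varsigma^{-1}=K$, and Burkholder's inequality given $B$ bounds the second term by $\tO(\sqrt\ell)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:weight}
There is a variable $\mathcal W_j$, depending only on $\theta$, $u$, $B$ and $(\epsilon_i)_{i\in\mathbb I_j}$, such that the derivative of $\E_\theta\phi$ in the chosen direction is $\E_\theta[\phi\,\mathcal W_j]$ for all $\phi$ as above. Moreover,
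\[
\mathcal W_j=\mathfrak q(C,\dot C;S)+\tO(n^{-1/4}).
\]
\end{lemma}

\begin{proof}
The derivative equals $\E[\nabla\Psi(\xi)\cdot\dot\xi]$. Consider the anticipating direction
\[
g=L^*C^{-1}\dot L(B).
\]
Its Sobolev norms are $\tO(1)$ by \eqref{eq:C}. Decompose $\dot\xi=D_g\xi+\beta^\circ+\beta$, where
\[
\beta^\circ_s=\dot\sigma_0B_s-\sigma_0\int_0^sg_t\,dt,\qquad \beta_s=\dot\xi_s-\dot\sigma_0B_s-D_g\bar\xi_s .
\]
By \eqref{eq:sde}, Lemma \ref{lem:conv} applies to $\beta$. For $\beta^\circ$ we have
\[
\big(\beta^\circ_1,(M^{-1/2}\beta^{\circ,k_i}_{s_i})_i\big)=\dot L(B)-Lg=\varsigma^2PC^{-1}\dot L(B),
\]
so $\beta_1^\circ=0$. Also, $\delta(g)=L(B)^\top C^{-1}\dot L(B)-\tr(C^{-1}\dot LL^*)$. By \eqref{eq:ibp}, the derivative equals $\E[\phi\,\mathcal W']$ with
\begin{align*}
\mathcal W'&=\delta(g)+\varsigma\,\eta^\top C^{-1}\dot L(B)+\mathcal E[\beta]\\
&=S^\top C^{-1}\dot L(B)-\tr(C^{-1}\dot LL^*)+\mathcal E[\beta].
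\end{align*}

The factor $\dot L(B)$ is not observable, and we now remove it. Put $\Omega=\Id-L^*C^{-1}L$, which has norm at most one. For a deterministic vector $y$, let $g'=\Omega\dot L^*y$. Then
\[
Lg'=\varsigma^2PC^{-1}L\dot L^*y,\qquad D_{g'}\xi_s=\sigma_0\int_0^sg'_t\,dt+\langle D\bar\xi_s,g'\rangle .
\]
The first term of $D_{g'}\xi_s$ vanishes at $s=1$. We compute $\E[\nabla\Psi(\xi)\cdot D_{g'}\xi]$ in two ways. One is the duality formula. The other is the second identity in \eqref{eq:ibp}, together with Lemma \ref{lem:conv} for $\mathbb V=\mathbb H$ and the process $D\bar\xi$. This gives
\[
\E\Big[\phi\Big\{\delta(g')-\varsigma\,\eta^\top C^{-1}L\dot L^*y-\langle\mathcal E[D\bar\xi],g'\rangle\Big\}\Big]=0 .
\]
Since $\delta(g')=y^\top\dot L(B)-y^\top\dot LL^*C^{-1}L(B)$, the expression in braces is $y^\top\mathcal N$, where
\[
\mathcal N=\dot L(B)-\dot LL^*C^{-1}S-\dot L\,\Omega\,\mathcal E[D\bar\xi].
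\]
Hence $\mathcal N$ has conditional mean zero given the block data.

The vector $S(u)$ of Lemma \ref{lem:lin} is a function of the block data. We may therefore take
\[
\mathcal W_j=\mathcal W'-S(u)^\top C^{-1}\mathcal N .
\]
Apply Lemma \ref{lem:lin} with the operators $(C^{-1}\dot L(B))^\top$, $\dot L^*C^{-1}$ and $L^*C^{-1}$. It shows that
\[
S(u)^\top C^{-1}\mathcal N=S^\top C^{-1}\dot L(B)-S^\top C^{-1}\dot LL^*C^{-1}S+\tO(n^{-1/4}).
\]
The terms containing $\dot L(B)$ cancel, and we are left with
\[
\mathcal W_j=S^\top C^{-1}\dot LL^*C^{-1}S-\tr(C^{-1}\dot LL^*)+\tO(n^{-1/4}).
\]
The leading part is $\mathfrak q(C,\dot C;S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lik}]
From now on $\mathcal W_j$ denotes the vector of weights for the $m$ coordinate directions. Taking $\phi=1$ gives $\E_j\mathcal W_j=0$. By Lemmas \ref{lem:weight} and \ref{lem:rank}, $\|\mathcal W_j-Q_j^\circ\|_2=O(1)$ for $j<N$, with no logarithmic factor. For the last block, $\mathcal W_N=\tO(1)$. With $\mathcal W=\sum_{j\le N}\mathcal W_j$, orthogonality gives
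\begin{equation}\label{eq:score}
\E_\theta|r_n\mathcal W-\mathbb M_n|^2=O(1/K)+\tO(r_n^2)\to0 .
\end{equation}

Put $\theta_\tau=\theta_0+\tau r_nh_n$ for $\tau\in[0,1]$. Integrated in $\tau$, the identity of Lemma \ref{lem:weight} extends to all bounded measurable $\phi$ by a monotone class argument. By the Markov property, the law of $\mathcal D_n$ is obtained by composing the kernels of the blocks $0,\dots,N$. An observation made exactly at some $T_j$ only adds a kernel that does not depend on $\theta$. The product rule therefore shows that, for bounded measurable $\phi=\phi(\mathcal D_n)$, the map $\tau\mapsto\E_{\theta_\tau}\phi$ is absolutely continuous with derivative $\E_{\theta_\tau}[\phi\,r_nh_n^\top\mathcal W]$.

Abbreviate $\Delta_n=\Delta_n(\theta_0)$ and $I_n=I_n(\theta_0)$. For $b>0$, put
\[
\mathcal L_\tau=\tau h_n^\top\Delta_n-\tfrac12\tau^2h_n^\top I_nh_n,\qquad \mathcal B=\{|\Delta_n|+\|I_n\|_\op\le b\}.
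\]
On $\mathcal B$, the variable $\mathcal L_\tau$ and its derivative in $\tau$ are uniformly bounded. For $|\phi|\le1$ we get
\[
\E_{\theta_1}\big[\phi1_{\mathcal B}e^{-\mathcal L_1}\big]-\E_{\theta_0}[\phi1_{\mathcal B}]
=\int_0^1\E_{\theta_\tau}\Big[\phi1_{\mathcal B}e^{-\mathcal L_\tau}h_n^\top\big(r_n\mathcal W-\Delta_n+\tau I_nh_n\big)\Big]d\tau .
\]
By \eqref{eq:score}, and by \eqref{eq:exp} with $\theta=\theta_\tau$ and $\vartheta=\theta_0$, the right side tends to zero uniformly in $\phi$. Taking the supremum over functions of the given statistic yields
\begin{equation}\label{eq:tv}
\int_{\mathcal B}\big|e^{-\mathcal L_1}dP_{n,\theta_0+r_nh_n}-dP_{n,\theta_0}\big|\to0\qquad\text{for every }b .
\end{equation}
By Proposition \ref{prop:amn}, $\liminf_nP_{n,\theta_0}(\mathcal B)\to1$ as $b\to\infty$. Hence $e^{-\mathcal L_1}$ times the likelihood ratio tends to one in probability under $\theta_0$, which is \eqref{eq:lamn}.
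\end{proof}

\section{Proofs for Section \ref{sec:diff}}

We use Le Cam's first and third lemmas \cite[Lemma 6.4 and Theorem 6.6]{vdV} in the following form. Suppose that a statistic $T_n$ and the log-likelihood ratio converge jointly in law to $(T,\mathcal L)$ under the null sequence, and that $\E e^{\mathcal L}=1$. Then, under the alternative sequence, $\E f(T_n)\to\E[f(T)e^{\mathcal L}]$ for all bounded continuous $f$.

\begin{proof}[Proof of Theorem \ref{thm:lamn}]
With the feasible pilots, $\Delta_n(\theta_0)$ and $I_n(\theta_0)$ are functions of $(Y_i)_i$. Apply Propositions \ref{prop:amn} and \ref{prop:lik}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
Part (a) is the local asymptotic minimax theorem for LAMN families \cite{Jeg}, whose hypothesis is the conclusion of Theorem \ref{thm:lamn}.

For (b), a ball of radius $O(r_n)$ contains a bounded number of points of $r_n\mathbb Z^m$. So Proposition \ref{prop:amn} may be applied at $\tilde\theta_n$. It gives
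\[
r_n^{-1}(\hat\theta_n-\theta_0)=I_n(\theta_0)^{-1}\Delta_n(\theta_0)+o_p(1)
\]
under $\theta_0$. Let $h_n\to h$. By Le Cam's lemmas, $r_n^{-1}(\hat\theta_n-\theta_0)-h_n$ converges in law to $I^{-1/2}\zeta$ under $\theta_0+r_nh_n$. Compactness of $\{|h|\le b\}$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}

Choose smooth functions $\gamma_1,\gamma_2,\ldots:[0,1]\to\R^q$ that vanish at $0$ and have dense span in $L^2([0,1];\R^q)$. Fix $m$. For $\theta\in\R^m$, put
\[
\gamma_\theta=\sum_{a\le m}\theta^a\gamma_a,\qquad U^\theta=U-(0,\gamma_\theta).
\]
This family satisfies [A1], with volatility $c(t,x,v+\gamma_\theta(t))$. At $\theta_0=0$ we have $\partial_ac_t=\partial_vc(t,U_t)\gamma_a(t)$. The process $X$, and hence the observations, do not depend on $\theta$. We apply Propositions \ref{prop:amn} and \ref{prop:lik} to the augmented data of this family, with the oracle pilots.

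For a path $y$, let $F_n(y)=\varphi(N^{-1}\sum_{j<N}g(c(T_j,y_{T_j})))$. Let $\bar y$ be the linear interpolation of $(y_{T_j})_{j\le N}$, held constant after $T_N$. Since $G_t=g(c_t)$ is a continuous It\^o semimartingale with locally bounded coefficients,
\[
\sum_{j<N}\int_{T_j}^{T_{j+1}}(G_t-G_{T_j})\,dt=\sum_{j<N}\int_{T_j}^{T_{j+1}}(T_{j+1}-t)\,dG_t=O_p(\ell).
\]
Hence $F_n(U)-F=O_p(\ell)=o_p(r_n)$.

Fix $h\in\R^m$. Let $y$ denote the revealed path plus $(0,\gamma_{r_nh})$, and consider the statistic
\[
T_n=\big(r_n^{-1}(\hat F_n-F_n(y)),\ \bar y\big).
\]
Under $\theta=r_nh$ we have $y=U$, so $T_n$ converges in law to $(Z,U)$. Under $\theta=0$, Taylor's formula gives
\[
T_n=\big(r_n^{-1}(\hat F_n-F)-\dot Fh,\ U\big)+o_p(1),\qquad \dot F^{ba}=\int_0^1\tr(\mathsf F_t^b\,\partial_ac_t)\,dt .
\]
Along a subsequence, $(r_n^{-1}(\hat F_n-F),\Delta_n(0),U)$ converges in law to some $(Z,\Delta,U)$. Given $U$, the vector $\Delta$ has law $N(0,I)$. Le Cam's lemmas now give, almost surely,
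\begin{equation}\label{eq:cf}
\E\big[e^{\mathrm i\lambda^\top Z}\mid U\big]
=\E\big[e^{\mathrm i\lambda^\top(Z-\dot Fh)+h^\top\Delta-h^\top Ih/2}\mid U\big].
\end{equation}
Take regular conditional distributions. By continuity, \eqref{eq:cf} holds for all $(\lambda,h)$ outside a single null set. Its right side is entire in $h$, so it also holds for $h\in\mathbb C^m$.

Let $I^+$ be the Moore--Penrose inverse of $I$, and substitute $h=-\mathrm iI^+\dot F^\top\lambda$. With $\mathcal V_m=\dot FI^+\dot F^\top$, we obtain
\[
e^{\lambda^\top\mathcal V_m\lambda/2}\,\E\big[e^{\mathrm i\lambda^\top Z}\mid U\big]=\E\big[e^{\mathrm i\lambda^\top(Z-\dot FI^+\Delta)}\mid U\big].
\]
So, almost surely, the left side is a characteristic function for every $m$.

If $Ih=0$, then $\sum_ah^a\partial_ac_t$ vanishes identically, and so $\dot Fh=0$. Consequently,
\[
\lambda^\top\mathcal V_m\lambda=\sup_{A}\int_0^1\Big\{2\sum_b\lambda^b\tr(\mathsf F_t^bA_t)-\tr\big(A_t\,\mathcal I_t(A_t)\big)\Big\}dt,
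\]
where $A$ ranges over the span of $\partial_1c,\dots,\partial_mc$. By [B1], $\partial_vc(t,U_t)$ has a right inverse that is continuous in $t$. The union of these spans is therefore dense in $L^2([0,1];\mathcal S_d)$, and $\lambda^\top\mathcal V_m\lambda\uparrow\lambda^\top\mathcal V\lambda$.

By L\'evy's continuity theorem, $e^{\lambda^\top\mathcal V\lambda/2}\E[e^{\mathrm i\lambda^\top Z}\mid U]$ is almost surely a characteristic function. This proves the convolution statement.

Finally, consider case (ii). For $\lambda_1,\lambda_2>0$,
\[
\frac1{2\pi}\int_0^\infty\frac{dx}{(\lambda_1+x^2)(\lambda_2+x^2)}=\frac1{4(\lambda_1\sqrt{\lambda_2}+\sqrt{\lambda_1}\,\lambda_2)} .
\]
Diagonalizing $w_t^{1/2}c_tw_t^{1/2}$ gives $\mathcal I_t^{-1}(A)=4(c_tAc_t^\sharp+c_t^\sharp Ac_t)$, and \eqref{eq:V} follows.\hfill$\square$

{\small
\begin{thebibliography}{99}
\bibitem{AB} R. Altmeyer and M. Bibinger. Functional stable limit theorems for quasi-efficient spectral covolatility estimators. \emph{Stochastic Process. Appl.} 125 (2015).
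\bibitem{BHLS} O. E. Barndorff-Nielsen, P. R. Hansen, A. Lunde and N. Shephard. Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \emph{Econometrica} 76 (2008).
\bibitem{BHMR} M. Bibinger, N. Hautsch, P. Malec and M. Rei\ss. Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42 (2014).
\bibitem{CDG} E. Cl\'ement, S. Delattre and A. Gloter. An infinite dimensional convolution theorem with applications to the efficient estimation of the integrated volatility. \emph{Stochastic Process. Appl.} 123 (2013).
\bibitem{Dohnal} G. Dohnal. On estimating the diffusion coefficient. \emph{J. Appl. Probab.} 24 (1987).
\bibitem{EL} K. D. Elworthy and X.-M. Li. Formulae for the derivatives of heat semigroups. \emph{J. Funct. Anal.} 125 (1994).
\bibitem{FO} M. Fukasawa and T. Ogihara. Malliavin calculus techniques for local asymptotic mixed normality and their application to hypoelliptic diffusions. \emph{Bernoulli} 28 (2022).
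\bibitem{GG} A. Gloter and E. Gobet. LAMN property for hidden processes: the case of integrated diffusions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).
\bibitem{GJ1} A. Gloter and J. Jacod. Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} 5 (2001).
\bibitem{GJ2} A. Gloter and J. Jacod. Diffusions with measurement errors. II. Optimal estimators. \emph{ESAIM Probab. Stat.} 5 (2001).
\bibitem{Gobet} E. Gobet. Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. \emph{Bernoulli} 7 (2001).
\bibitem{JLMPV} J. Jacod, Y. Li, P. A. Mykland, M. Podolskij and M. Vetter. Microstructure noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{JM} J. Jacod and P. A. Mykland. Microstructure noise in the continuous case: approximate efficiency of the adaptive pre-averaging method. \emph{Stochastic Process. Appl.} 125 (2015).
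\bibitem{JvdG} J. Jankov\'a and S. van de Geer. Confidence intervals for high-dimensional inverse covariance estimation. \emph{Electron. J. Stat.} 9 (2015).
\bibitem{Jeg} P. Jeganathan. Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. \emph{Sankhy\=a Ser. A} 45 (1983).
\bibitem{Koike} Y. Koike. De-biased graphical Lasso for high-frequency data. arXiv preprint (2019).
\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer (2006).
\bibitem{O15} T. Ogihara. Local asymptotic mixed normality property for nonsynchronously observed diffusion processes. \emph{Bernoulli} 21 (2015).
\bibitem{O18} T. Ogihara. Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise. \emph{Bernoulli} 24 (2018).
\bibitem{Reiss} M. Rei\ss. Asymptotic equivalence for inference on the volatility from noisy observations. \emph{Ann. Statist.} 39 (2011).
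\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press (1998).
\bibitem{Zhang} L. Zhang. Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. \emph{Bernoulli} 12 (2006).
\end{thebibliography}
}

\end{document}
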